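\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ball}{\mathrm{Ball}}
\newcommand{\filter}{\mathrm{filter}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\title{Capacitated $k$-Median with $(1+\epsilon)$-Violations\\ without Round-or-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai and Li recently gave two $\poly(n,1/\epsilon)$-time algorithms for $k$-median with hard, non-uniform capacities. One is an $O(1/\epsilon^5)$-approximation that opens $(1+\epsilon)k$ facilities. The other is an $O(1/\epsilon^6)$-approximation that exceeds the capacities by a factor of $1+\epsilon$. We give a shorter proof of both theorems, and improve the ratios to $O(1/\epsilon)$ and $O(1/\epsilon^2)$.

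We replace the metric by a set of hubs, with one tree hanging from each hub. The main observation is that a convex combination of solutions on a tree, whatever its depth, can be rounded with one extra open facility. Both theorems follow from a single rounding procedure built on this fact. It uses a dynamic program and two linear programs of polynomial size, and needs no cutting planes.
\end{abstract}

\section{Introduction}

An instance of capacitated $k$-median (CKM) consists of facilities $F$ with capacities $u_i\in\Z_{\ge0}$, clients $C$, a metric $d$ on $F\cup C$, and an integer $k$. A solution opens a set $S\subseteq F$ with $|S|\le k$ and gives an assignment $\sigma:C\to S$ that sends at most $u_i$ clients to each $i\in S$. Its cost, to be minimized, is $\sum_{j\in C}d(j,\sigma(j))$. These capacities are \emph{hard}: a facility cannot be opened twice, as it can in the \emph{soft} variant.

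Without capacities, constant ratios have been known since the work of Charikar, Guha, Tardos and Shmoys~\cite{CGTS}. With capacities, the best known ratio is $O(\log k)$, by tree embeddings (see~\cite{ABMMW}). Constant ratios are possible if one constraint is relaxed. For example, Aardal, van den Berg, Gijswijt and Li~\cite{ABGL} open $2k$ facilities, and Byrka, Fleszar, Rybicki and Spoerhase~\cite{BFRS} exceed the capacities by a factor of $3+\epsilon$. The natural LP cannot bring either violation below~$2$.

Li reduced the number of open facilities to $(1+\epsilon)k$, first for uniform capacities~\cite{Li15} and then for general soft capacities~\cite{Li16}. A capacity violation of $1+\epsilon$ was reached by Byrka, Rybicki and Uniyal~\cite{BRU} for uniform capacities, and by Demirci and Li~\cite{DL16} in general. The closest work to ours is that of Dai and Li~\cite{DaiLi}, who handle both violations for general hard capacities in $\poly(n,1/\epsilon)$ time. All these algorithms use the round-or-cut method. They decompose the instance according to a fractional solution, and either round that solution or return a violated inequality to the ellipsoid method.

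More recently, Cheng, Mo and Ding~\cite{CMD} obtained better ratios with $(1+\epsilon)k$ facilities in two special cases: $O(\log(1/\epsilon))$ for uniform capacities, and a constant independent of $\epsilon$ in bounded doubling dimension.

\subsection{Our Results}

Let $n=|F|+|C|$, and let $\opt$ be the optimum cost when nothing is violated. We prove both main theorems of~\cite{DaiLi}, with smaller ratios. Table~\ref{tab} compares the results.

\begin{theorem}\label{thm:card}
For every $\epsilon\in(0,1]$, a deterministic $\poly(n,1/\epsilon)$-time algorithm for CKM with hard capacities opens at most $(1+\epsilon)k$ facilities, respects every capacity, and has cost $O(1/\epsilon)\cdot\opt$.
\end{theorem}

\begin{theorem}\label{thm:cap}
For every $\epsilon\in(0,1]$, a deterministic $\poly(n,1/\epsilon)$-time algorithm for CKM with hard capacities opens at most $k$ facilities, assigns at most $\lceil(1+\epsilon)u_i\rceil$ clients to each open facility $i$, and has cost $O(1/\epsilon^2)\cdot\opt$.
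\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
\hline
Violation & Capacities & Ratio & Time & Reference\\
\hline
cardinality & soft & $O(\epsilon^{-2}\log(1/\epsilon))$ & $n^{\poly(1/\epsilon)}$ & \cite{Li16}\\
 & hard & $O(\epsilon^{-5})$ & $\poly(n,1/\epsilon)$ & \cite{DaiLi}\\
 & hard & $O(\epsilon^{-1})$ & $\poly(n,1/\epsilon)$ & Theorem~\ref{thm:card}\\
\hline
capacity & hard & $O(\epsilon^{-5})$ & $n^{\poly(1/\epsilon)}$ & \cite{DL16}\\
 & hard & $O(\epsilon^{-6})$ & $\poly(n,1/\epsilon)$ & \cite{DaiLi}\\
 & hard & $O(\epsilon^{-2})$ & $\poly(n,1/\epsilon)$ & Theorem~\ref{thm:cap}\\
\hline
\end{tabular}
\caption{Results with $(1+\epsilon)$-violation for non-uniform capacities in general metrics.}
\label{tab}
\end{table}

The proofs use only textbook facts about linear programs, spanning trees and minimum-cost flows.

\subsection{Our Techniques}

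We fix the decomposition \emph{before} solving the LP that we round, so no cuts are needed. The decomposition is a network in which trees hang from a clique of hubs. A tree interacts with the rest of the network through two numbers: how many facilities it opens, and how much demand it imports. Dynamic programming gives the best solution for each pair of values, and an LP chooses a convex combination of these solutions in each tree.

To round a combination we walk down the tree. At each node, all children but one can commit to a single solution without changing the flow into the node. Only one leaf remains undecided, and we open it. Thus we lose one facility per hub. For Theorem~\ref{thm:card}, it then suffices to build a network with $\epsilon k$ hubs.

For Theorem~\ref{thm:cap}, a hub may also leave a little demand unserved, which the extra capacity absorbs later. The number of extra facilities is then bounded in terms of the cost. We choose the scale of the network so that at least as many facilities of the optimum can be closed cheaply. This closing happens only in the analysis. The algorithm has no groups of components, no component types and no removal phase.

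Several ingredients are borrowed. Filtering is due to Lin and Vitter~\cite{LV}. Hanging all points from representatives, and solving tree instances by dynamic programming, follow~\cite{ABMMW}. Our islands play the role of the black components of~\cite{Li16,DL16}, on which Dai and Li~\cite{DaiLi} also run a tree dynamic program. Counting fractional facilities at an LP vertex appears in~\cite{ABGL}, and the form we apply at each node is the one-dimensional Shapley--Folkman lemma~\cite{Starr}. The radii in Section~\ref{sec:cap} are a variant of those of Mettu and Plaxton~\cite{MP}. Spreading the load of a lightly used facility over others is an idea from~\cite{BRU,DL16}.

\paragraph{Organization}
Section~\ref{sec:common} builds the network and gives the rounding procedure. Sections~\ref{sec:card} and~\ref{sec:cap} derive Theorems~\ref{thm:card} and~\ref{thm:cap}. Two routine proofs are in Appendix~\ref{sec:app}.

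\section{Common Algorithm for the Two Violation Settings}\label{sec:common}

We treat $F$ and $C$ as disjoint, allowing distance $0$ between distinct points. Let $V=F\cup C$ and $\ball(p,\rho)=\{p'\in V:d(p,p')\le\rho\}$. We assume that the instance is feasible, $C\ne\emptyset$, $k\le n$, and $u_i\le n$ for all $i$. As usual, running times are also polynomial in the bit length of the distances.

Both algorithms receive a guess $B>0$. If $B\ge\opt$, they return a solution of cost at most $\gamma B$, where $\gamma$ is $O(1/\epsilon)$ or $O(1/\epsilon^2)$ respectively. We start from $B=d_{\min}/(2\gamma)$, where $d_{\min}$ is the least positive distance (or $1$ if there is none). We double $B$ until it exceeds $n\max d$, and keep the cheapest valid output. Its cost is at most $2\gamma\cdot\opt$. This includes the case $\opt=0$, where the first guess gives cost less than $d_{\min}$.

It is enough to find the open facilities and to show that a cheap \emph{fractional} assignment to them exists. A minimum-cost flow then gives an integral assignment of no greater cost, with the bounds on the loads rounded up.

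\subsection{Representatives and the Hub Network}

Given $P\subseteq V$ and radii $\rho(p)\ge0$, the procedure $\filter(P,\rho)$ scans $P$ in non-decreasing order of $\rho$. It keeps $p$ if $\ball(p,\rho(p))$ is disjoint from the balls of all points kept so far. The following is immediate.

\begin{fact}\label{fact:filter}
The balls of the kept points are pairwise disjoint. For every $p\in P$, some kept point $v$ has $\rho(v)\le\rho(p)$ and $d(p,v)\le2\rho(p)$.
\end{fact}

The network is built from an integer $\ell\ge1$, a nonempty set $R\subseteq V$ of \emph{representatives}, and radii $r:V\to\mathbb{R}_{\ge0}$. Sections~\ref{sec:card} and~\ref{sec:cap} choose them so that:
\begin{enumerate}[label=(R\arabic*),itemsep=0pt]
\item $|r(p)-r(p')|\le d(p,p')$ for all $p,p'\in V$;
\item $d(p,R)\le2r(p)$ for all $p\in V$;
\item for every $v\in R$, at most $\ell$ representatives are at distance less than $r(v)/2$ from $v$.
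\end{enumerate}

Call $v,v'\in R$ \emph{linked} if $d(v,v')<\max\{r(v),r(v')\}/(2\ell)$. The connected components of this relation are the \emph{islands}. In each island, fix a member of largest radius as its \emph{leader}. The set of \emph{hubs} is $H=\filter(\text{leaders},r)$. The network $G$ has the following edges.
\begin{enumerate}[itemsep=0pt]
\item Each island is connected by a minimum spanning tree under $d$.
\item Each leader $v\notin H$ is joined to a hub $h$ with $r(h)\le r(v)$ and $d(v,h)\le2r(v)$.
\item Each $p\in V$ gets a new leaf, joined to a nearest representative (to $p$ itself if $p\in R$).
\item Each hub $h$ is joined to a new node located at $h$, its \emph{port}. This edge is the \emph{stem} of $h$.
\item Every two ports are joined.
\end{enumerate}
The stem of $h$ has length $r(h)$. The length of any other edge is the distance between its ends. So $d_G\ge d$, where $d_G$ is the shortest-path distance in $G$.

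Steps 1--4 produce one tree $T_h$ per hub, which we root at the port. We identify clients and facilities with their leaves, and write $\delta(\cdot)$ for the distance from a node to the root of its tree. The balls $\ball(h,r(h))$ of the hubs are disjoint, so every edge at the port of $h$ has length at least $r(h)$.

\begin{lemma}\label{lem:net}
For every leaf $p$ of $T_h$ and every leaf $p'$ of $G$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $r(h)\le\delta(p)\le23r(p)$;
\item $d_G(p,p')\le47d(p,p')+92r(p)$;
\item $d_G(p,p')\le116\ell\,\bigl(d(p,p')+d(p,R)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subseteq R$ be connected by links, with $2\le|K|\le\ell+1$, and let $\bar v$ have the largest radius in $K$. A spanning tree of links on $K$ has length less than $r(\bar v)/2$, so $|K|\le\ell$ by (R3). Hence an island with leader $\bar v$ has at most $\ell$ members, and its minimum spanning tree has length at most $r(\bar v)/2$. By (R1), each member $v$ has $r(\bar v)\le2r(v)$. Therefore
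\[
\delta(v)\le r(\bar v)/2+2r(\bar v)+r(\bar v)\le7r(v).
\]
Now let $v$ and $v'$ be the parents of $p$ and $p'$. By (R2) and (R1), $d(p,v)\le2r(p)$ and $r(v)\le3r(p)$. This gives the upper bound in (a). The lower bound is the length of the stem.

The ports of any two nodes $x,x'$ are at distance at most $\delta(x)+d(x,x')+\delta(x')$, so
\begin{equation}\label{eq:ports}
d_G(x,x')\le d(x,x')+2\delta(x)+2\delta(x').
\end{equation}
Together with (a) and (R1), this proves (b).

For (c), let $\Delta=d(p,p')+d(p,R)$. Then $d(p,v)\le\Delta$, $d(p',v')\le\Delta$ and $d(v,v')\le2\Delta$. It suffices to show that $d_G(v,v')\le57\ell\,d(v,v')$. If $v$ and $v'$ are in the same island, their path in its minimum spanning tree has fewer than $\ell$ edges, each of length at most $d(v,v')$. Otherwise they are not linked, so $r(v),r(v')\le2\ell\,d(v,v')$, and \eqref{eq:ports} gives $d_G(v,v')\le(1+56\ell)\,d(v,v')$.
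\end{proof}

\subsection{Configurations and Plans}

Fix an integer $q\ge1$ and working capacities $\hat u_i\in[u_i,2u_i]$ that are multiples of $1/q$. A \emph{configuration} $X$ of $T_h$ opens some facilities of $T_h$ and gives each non-root node $v$ a real number $f_v$, the net flow into $v$ from its parent. We require that
\begin{itemize}[itemsep=0pt]
\item $f_j=-1$ for a client $j$;
\item $0\le f_i\le\hat u_i$ for an open facility $i$, and $f_i=0$ for a closed one;
\item $f_v=\sum_{c\text{ child of }v}f_c$ for a representative $v$.
\end{itemize}
Let $\size(X)$ be the number of open facilities. Let $\cost(X)$ be the sum over $v$ of $|f_v|$ times the length of the edge above $v$. The \emph{import} $\imp(X)$ is the flow down the stem, which may be negative.

\begin{lemma}\label{lem:dp}
Given an integer $t$ and a rational $b$, in $\poly(n,q)$ time we can find a cheapest configuration of $T_h$ with size $t$ and import $b$, or decide that none exists.
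\end{lemma}

A \emph{plan} consists of a configuration $X_h$ for each hub and a flow $g_{hh'}\ge0$ from each port to each other port. Write
\[
\cost(g)=\sum_{h,h'}d(h,h')g_{hh'},\qquad \inn_g(h)=\sum_{h'}(g_{h'h}-g_{hh'}).
\]
The plan has size $\sum_h\size(X_h)$ and cost $\cost(g)+\sum_h\cost(X_h)$. Its \emph{surplus} at $h$ is $\inn_g(h)-\imp(X_h)$, the amount of flow that stops at the port. Plans and assignments are related as follows.
\begin{enumerate}[label=(P\arabic*)]
\item Given a CKM solution $(S,\sigma)$, route each client $j$ to $\sigma(j)$ along a shortest path of $G$. This gives a plan with size $|S|$, integer imports, zero surpluses, and cost at most $\sum_jd_G(j,\sigma(j))$.
\item Given a plan, decompose its flow into paths and cycles, and keep the paths that start at clients. They carry one unit from each client to open facilities and ports. An open facility $i$ receives at most $\hat u_i$, and a port receives at most the positive part of its surplus. The total distance traveled is at most the cost of the plan.
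\end{enumerate}

\subsection{Mixing the Configurations of a Tree}

\begin{fact}\label{fact:vertex}
Consider the polytope of $m$-tuples of distributions, each on a finite set, that satisfy one given linear equation or inequality. At a vertex, all but at most one of the distributions are point masses.
\end{fact}

Indeed, there are $m+1$ constraints besides non-negativity. So a vertex has at most $m+1$ nonzero coordinates, and each distribution needs at least one. The next lemma applies this at every node of a tree.

\begin{lemma}\label{lem:mix}
Let $\pi$ be a distribution on a finite set $\calX$ of configurations of $T_h$. There is a random configuration $Y$ of $T_h$ with
\[
\E[\size(Y)]\le\E_\pi[\size]+1,\qquad \E[\cost(Y)]\le\E_\pi[\cost],
\]
that always satisfies $\imp(Y)=\E_\pi[\imp]$ and $\cost(Y)\le\sum_{X\in\calX}\cost(X)$.
\end{lemma}

\begin{proof}
For a distribution $\nu$ on $\calX$, let $f_v(\nu)$ be the mean of $f_v$ under $\nu$. From the top down, we give each non-root node $v$ a random distribution $\pi_v$ on $\calX$. The child of the port gets $\pi$. Once a representative $v$ has its distribution, consider the polytope of tuples $(\nu_c)$ of distributions, one per child $c$ of $v$, with
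\[
\sum_c f_c(\nu_c)=f_v(\pi_v).
\]
It contains the point $(\pi_v,\dots,\pi_v)$. Let $(\pi_c)$ be a random vertex whose expectation is this point.

By induction, $\E[\pi_v]=\pi$ for all $v$. By Fact~\ref{fact:vertex}, at most one child of each node gets a distribution that is not a point mass. If $\pi_v$ is a point mass, then every child gets $\pi_v$, since nothing else averages to it. So at most one leaf has a distribution that is not a point mass.

Let $Y$ have the flows $f_v(\pi_v)$, and let it open facility $i$ if some configuration in the support of $\pi_i$ does. This is a configuration with import $\E_\pi[\imp]$. Both cost bounds follow from $|f_v(\pi_v)|\le\E_{\pi_v}|f_v|$. For all facilities $i$ but at most one, the indicator that $Y$ opens $i$ equals $\Pr_{\pi_i}[i\text{ is open}]$, whose expectation is $\Pr_\pi[i\text{ is open}]$. This gives the size bound.
\end{proof}

\subsection{Rounding Using Two Linear Programs}

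The rounding procedure has a parameter $\mu\ge0$, which sets a tolerance $\tau_h=\mu/r(h)$ for the surplus at each hub. If $\mu>0$, we require all radii to be positive. If $\mu=0$, we set $\tau_h=0$ and read any quotient by $\mu$ as $\infty$.

\begin{theorem}\label{thm:round}
Suppose that some plan has integer imports, size at most $t$, cost at most $A$, and surplus at most $\tau_h$ at each hub $h$. Given $A$ and $\mu$, in $\poly(n,q)$ time we can find a plan with size at most $t+\min\{|H|,A/\mu\}$, cost at most $4A$, and surplus at most $2\tau_h$ at each hub $h$.
\end{theorem}

\begin{proof}
\emph{Step 1: fix the flow between ports.} For each size and each integer import in $[-n,2n^2]$, compute a cheapest configuration of $T_h$. Let $\calX_h$ be the set of those that cost at most $A$. Consider the following LP, whose variables are a flow $g\ge0$ and a distribution $\pi_h$ on each $\calX_h$:
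\begin{align*}
\min\ \sum_h\E_{\pi_h}[\size]\qquad\text{s.t.}\qquad
&\cost(g)+\sum_h\E_{\pi_h}[\cost]\le A,\\
&\inn_g(h)-\E_{\pi_h}[\imp]\le\tau_h\qquad\forall h\in H.
\end{align*}
The assumed plan shows that its value is at most $t$. Take an optimal vertex. Besides non-negativity, the variables of $\pi_h$ occur in only three constraints: the cost, the surplus at $h$, and the normalization of $\pi_h$. So $\pi_h$ is supported on at most three configurations. Let $A_h$ be its mean cost and $b_h$ its mean import.

\medskip\noindent
\emph{Step 2: mix the lowest imports.} Fix $h$ and let $\eta_h=\min\{1,A_h/\mu\}$. Write $\pi_h=\eta_h\pi'+(1-\eta_h)\pi''$, where $\pi'$ is the $\eta_h$-fraction of $\pi_h$ with the lowest imports. (A part of weight zero is omitted.) Let $b'$ and $b''$ be the mean imports of $\pi'$ and $\pi''$. Form a list $\calY_h$ consisting of
\begin{itemize}[itemsep=0pt]
\item the configurations in the support of $\pi''$, and
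\item for each size, a cheapest configuration with import $b'$, provided it costs at most $3A$.
\end{itemize}
Every configuration in $\calY_h$ has import at least $b_h-\tau_h$. If $\eta_h=1$, this holds because $b'=b_h$. If $\eta_h=0$, then $A_h=0$, and all imports are zero because the stem has positive length. Otherwise all listed imports are at least $b'$. Since imports are paid for on the stem,
\[
\eta_h(b_h-b')=\eta_h(1-\eta_h)(b''-b')\le(1-\eta_h)|b''|+\eta_h|b'|\le\E_{\pi_h}|\imp|\le\frac{A_h}{r(h)}=\eta_h\tau_h,
\]
so $b'\ge b_h-\tau_h$. Thus any choice from the lists, together with $g$, is a plan with surpluses at most $2\tau_h$.

There is a distribution on $\calY_h$ with mean cost at most $A_h$ and mean size at most $\E_{\pi_h}[\size]+\eta_h$. To get it, sample from $\pi''$ with probability $1-\eta_h$. Otherwise apply Lemma~\ref{lem:mix} to $\pi'$ and its support. The result has import $b'$ and costs at most $3A$, so we can replace it by the listed configuration with the same size and import.

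\medskip\noindent
\emph{Step 3: choose from the lists.} Solve a second LP, which chooses a distribution on each $\calY_h$. It minimizes the total mean size, subject to total mean cost at most $\sum_hA_h$. By Step 2, its value is at most
\[
t+\sum_h\eta_h\le t+\min\{|H|,A/\mu\}.
\]
By Fact~\ref{fact:vertex}, an optimal vertex chooses a single configuration for all hubs but at most one. For that hub, take a configuration of smallest size in the support. This does not increase the size, and it adds at most $3A$ to the cost. The plan therefore costs at most $\cost(g)+\sum_hA_h+3A\le4A$.
\end{proof}

The procedure is deterministic. Lemma~\ref{lem:mix} serves only to bound the value of the second LP.

\section{Algorithm for the Cardinality-Violation Setting}\label{sec:card}

We take $q=1$, $\hat u=u$, $\mu=0$ and $\ell=\lceil2/\epsilon\rceil$. To choose $R$, solve the LP for \emph{uncapacitated} $k$-median:
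\[
\min\ \sum_{i,j}d(i,j)x_{ij}\qquad\text{s.t.}\qquad\sum_ix_{ij}=1\ \ \forall j,\qquad0\le x_{ij}\le y_i\ \ \forall i,j,\qquad\sum_iy_i\le k.
\]
Let $d_\av(j)=\sum_id(i,j)x_{ij}$, so that $\sum_jd_\av(j)\le\opt$. Set $R=\filter(C,2d_\av)$. By Markov's inequality, the facilities in $\ball(j,2d_\av(j))$ have total $y$-value at least $1/2$. So Fact~\ref{fact:filter} gives
\[
|R|\le2k\qquad\text{and}\qquad\sum_{j\in C}d(j,R)\le4\,\opt.
\]
Let $r(p)$ be the distance from $p$ to its $\min\{\ell,|R|\}$-th nearest representative. Conditions (R1)--(R3) are immediate, and we build the network. By (P1) and Lemma~\ref{lem:net}(c), an optimum solution gives a plan with size at most $k$, integer imports, zero surpluses, and cost at most $A:=580\ell B$.

If $|R|\ge\ell$, each of the disjoint balls $\ball(h,r(h))$, $h\in H$, contains at least $\ell$ representatives. So $|H|\le2k/\ell\le\epsilon k$. Theorem~\ref{thm:round} finds a plan with size at most $(1+\epsilon)k$, cost at most $4A$, and no positive surplus.

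If $|R|<\ell$, each of these balls contains all of $R$, so there is only one hub. A plan with zero surplus is then a configuration with import $0$. Lemma~\ref{lem:dp} finds one with size at most $k$ and cost at most $A$.

In both cases, (P2) gives a fractional assignment that respects the capacities and costs at most $4A=O(B/\epsilon)$. This proves Theorem~\ref{thm:card}.

\section{Algorithm for the Capacity-Violation Setting}\label{sec:cap}

We now take
\[
q=\lceil3/\epsilon\rceil+2,\qquad\hat u_i=(1+1/q)u_i,\qquad\ell=1040\,q(q+1),\qquad A=1040\,\ell B.
\]
For each $s\in\{1,\dots,k+1\}$, the algorithm builds the network described below and runs the procedure of Theorem~\ref{thm:round}. If this opens at most $k$ facilities, it computes a minimum-cost assignment to them with capacities $\lceil(1+\epsilon)u_i\rceil$, if one exists. It returns the cheapest solution found. We show that one value of $s$ succeeds.

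\subsection{Radii and Representatives}

Let $\lambda=\ell^2B/s$ and $\mu=\lambda/q$. Write $d_m(p)$ for the distance from $p$ to its $m$-th nearest client, and define
\[
r(p)=r_s(p)=\min_{1\le m\le|C|}\max\{\lambda/m,\ d_m(p)\}>0.
\]

\begin{lemma}\label{lem:radii}
The radii satisfy (R1) and are non-increasing in $s$. At least $\lambda/r(p)$ clients lie in $\ball(p,r(p))$, and at most $\lambda/r(p)$ clients are at distance less than $r(p)$ from $p$.
\end{lemma}

Let $a(p)$ be the least radius for which $\ball(p,a(p))$ contains at least $2\lambda/(\ell\,r(p))$ clients. Set $R=\filter(V,a)$. By Lemma~\ref{lem:radii} we have $a(p)\le r(p)$, so (R2) holds.

To check (R3), fix $v\in R$, and let $v'\ne v$ be a representative with $d(v,v')<r(v)/2$. The ball $\ball(v',a(v'))$ does not contain $v$, so $a(v')<r(v)/2$. Hence all its clients are at distance less than $r(v)$ from $v$. There are at least $4\lambda/(3\ell\,r(v))$ of them, because $r(v')\le3r(v)/2$. These balls are disjoint, so Lemma~\ref{lem:radii} allows at most $3\ell/4\le\ell-1$ such $v'$.

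\subsection{Construction of a Plan with Fewer Facilities}

Fix an optimum solution. For each of its open facilities $i$, let $w_i$ be the number of clients it serves and $c_i$ their total connection cost. Call $i$ \emph{$s$-light} if
\[
w_i\,r_s(i)<4\ell B/s.
\]
From now on, let $s$ be the smallest positive integer such that fewer than $s$ facilities are $s$-light. Clearly $s\le k+1$. By minimality, there is a set $Z$ of exactly $s-1$ facilities that are $(s-1)$-light (empty if $s=1$). Using $r_s\le r_{s-1}$, we get
\begin{equation}\label{eq:light}
\sum_{i\ s\text{-light}}w_ir(i)\le4\ell B,\qquad\sum_{i\in Z}w_ir(i)\le4\ell B,\qquad w_ir(i)\le\frac{8\ell B}{s}=\frac{8\lambda}{\ell}\quad\forall i\in Z.
\end{equation}

\begin{lemma}\label{lem:spare}
There is a plan with integer imports, size at most $k-\frac{s-1}{q+1}$, cost at most $A$, and surplus at most $\tau_h$ at each hub $h$.
\end{lemma}

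\begin{proof}
Start with the plan that (P1) gives for the optimum solution. Suppose that $i$ is open and not $s$-light. Then $w_i/2\ge2\lambda/(\ell\,r(i))$. At least $w_i/2$ of its clients are within distance $2c_i/w_i$ of $i$. So $a(i)\le2c_i/w_i$, and $d(i,R)\le4c_i/w_i$ by Fact~\ref{fact:filter}. By Lemma~\ref{lem:net}(c), the clients of $i$ pay at most $580\ell c_i$ in $G$. If $i$ is $s$-light, they pay at most $47c_i+92w_ir(i)$ by Lemma~\ref{lem:net}(b). By \eqref{eq:light}, the plan costs at most $580\ell B+368\ell B=948\ell B$.

In each tree $T_h$, list the members of $Z$ as $i_0,i_1,\dots$ in non-increasing order of $w_i$. Close $i_m$ whenever $q+1$ divides $m$. This closes at least $(s-1)/(q+1)$ facilities in total. Send the load of each closed facility up to the port. The load of $i_0$ stays there as surplus. For $m>0$, the load of $i_m$ continues to $i_{m-q},\dots,i_{m-1}$ in equal shares.

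A facility $i$ receives at most $w_i/q$ in this way, so the capacities $\hat u$ are respected. The import of $T_h$ drops by the integer $w_{i_0}$. Each $i\in Z$ sends or receives at most $w_i$ along its path to the port. By Lemma~\ref{lem:net}(a) and \eqref{eq:light}, the cost grows by at most $92\ell B$, to at most $A$. By the same two bounds, the surplus at $h$ satisfies
\[
w_{i_0}r(h)\le23\,w_{i_0}r(i_0)\le184\lambda/\ell\le\mu.\qedhere
\]
\end{proof}

\subsection{Analysis of Cost and Capacity Violation}

We have $A/\mu=1040\,qs/\ell=s/(q+1)$. By Lemma~\ref{lem:spare} and Theorem~\ref{thm:round}, the algorithm finds a plan of size at most
\[
k-\frac{s-1}{q+1}+\frac{s}{q+1}<k+1,
\]
and so opens at most $k$ facilities. The plan costs at most $4A$. By Lemma~\ref{lem:radii}, its surplus at $h$ is at most
\[
2\tau_h=\frac2q\cdot\frac{\lambda}{r(h)}\le\frac2q\,\bigl|C\cap\ball(h,r(h))\bigr|.
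\]

Route one unit from each client as in (P2). Spread the demand that stops at the port of $h$ evenly over the clients in $\ball(h,r(h))$. These balls are disjoint, so each client receives at most $2/q$. The spreading moves demand by at most $r(h)$, and this demand has already crossed an edge of length at least $r(h)$ to reach the port. So the total distance traveled is at most $8A$.

Repeat this indefinitely, with each client forwarding what it received in the same proportions as its original unit. In round $m=0,1,2,\dots$, each client forwards at most $(2/q)^m$. So the loads and the distance traveled in round $m$ are at most $(2/q)^m$ times those in round $0$. In the limit all demand reaches open facilities, and facility $i$ receives at most
\[
\frac{\hat u_i}{1-2/q}=\frac{q+1}{q-2}\,u_i\le(1+\epsilon)u_i.
\]
By the triangle inequality, this fractional assignment costs at most $8A/(1-2/q)=O(B/\epsilon^2)$. The minimum-cost assignment with capacities $\lceil(1+\epsilon)u_i\rceil$ costs no more. This proves Theorem~\ref{thm:cap}.

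\appendix
\section{Omitted Proofs}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
Fix the open facilities of a cheapest configuration. Its flow solves a minimum-cost flow problem in which the port supplies $b$, each client supplies $1$, and each open facility $i$ has an arc of capacity $\hat u_i$ to a sink. The feasible values of $b$ form an interval whose ends are multiples of $1/q$. So $b_0=\lfloor qb\rfloor/q$ is feasible, and it has an optimal flow whose values are multiples of $1/q$.

Augmenting an optimal flow along a shortest residual path preserves optimality (see~\cite[Chapter~9]{AMO}). Every positive residual capacity is at least $1/q>b-b_0$. So pushing $b-b_0$ along one path from the port down to a facility gives an optimal flow for $b$. In this flow, every $f_v$, and every sum of $f$ over a set of siblings, lies in
\[
\Lambda=\Bigl(\tfrac1q\Z\ \cup\ \bigl(b+\tfrac1q\Z\bigr)\Bigr)\cap[-n,2n^2].
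\]
This set has $O(qn^2)$ elements.

For each non-root node $v$, each $t'\le n$ and each $x\in\Lambda$, tabulate the least cost of the subtree of $v$ and the edge above it, when it opens $t'$ facilities and $f_v=x$. The tables of the leaves are immediate. For a representative, merge the tables of its children one at a time, minimizing over all ways to split $(t',x)$. Then add $|x|$ times the length of the edge above it. The answer is the entry $(t,b)$ at the child of the port.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radii}]
Each $d_m$ is $1$-Lipschitz, and maxima and minima preserve this property, so (R1) holds. The radii are non-increasing in $s$ because $\lambda$ is. If $m$ attains the minimum in the definition of $r(p)$, then $\ball(p,r(p))$ contains at least $m\ge\lambda/r(p)$ clients. Finally, suppose that $m\ge1$ clients are at distance less than $r(p)$ from $p$. Then $d_m(p)<r(p)$, which forces $\lambda/m\ge r(p)$.
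\end{proof}

\end{document}
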